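\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bB{\mathbb{B}}
\newcommand\bD{\mathbb{D}}
\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\loc{{\rm loc}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Necessity of the Morrey condition]
{Necessity of the Morrey condition on the drift for Sobolev regularity of stochastic flows}
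\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider uniformly nondegenerate It\^o equations in $\bR^{d}$ with time independent coefficients. Suppose that the solutions move at the Brownian rate and form a flow of Sobolev homeomorphisms with sufficiently many moments. We prove that then the drift, which a priori may be a distribution, is a locally square integrable function. If the moment bounds hold uniformly over scales, it belongs to the critical Morrey class with exponent $2$. This exponent cannot be raised, and a small Morrey norm with any larger exponent is sufficient. The necessity is new already for additive noise.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how singular $b$ can be if the solutions of
\begin{equation}\label{sde}
x_{t}=x+\int_{0}^{t}\sigma(x_{s})\,dw_{s}+\int_{0}^{t}b(x_{s})\,ds
\end{equation}
are to be differentiable in $x$. Strong solvability for bounded and for subcritical $L_{p}$ drifts goes back to \cite{Ve} and \cite{KR}. Sobolev regularity of the flow was obtained for such drifts in \cite{MNP} and \cite{FF}, and for critical ones in \cite{BFGM} and \cite{RZ}. In \cite{Kr1}, \cite{Kr2}, \cite{Kr3} Krylov replaced Lebesgue spaces by Morrey classes, defined in the time independent case by
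\begin{equation}\label{morrey}
\Big(\fint_{B}|b|^{q}\,dx\Big)^{1/q}\leq\hat b\rho^{-1},\quad B\in\bB_{\rho},\quad\rho\leq1,
\end{equation}
where $\bB_{\rho}$ is the family of balls of radius $\rho$. He needs $q>2$ and $\hat b$ small. Our starting point is \cite{Kr2}, where gradient estimates for SPDEs are derived under this condition. The most general results known to us are in \cite{KM} and \cite{LZ}. They assume a small form-bound, which lies between \eqref{morrey} with $q>2$ and \eqref{morrey} with $q=2$.

All these results require $b$ to be locally square integrable. The theory of weak solutions does not: it covers \eqref{morrey} with $q>1$ \cite{Ki}, measures \cite{BC}, and distributions \cite{ZZ}. On the negative side there are specially constructed drifts, see \cite{BFGM}, \cite{HR}, \cite{LZ}. Such examples leave open whether some drifts outside $L_{2,\loc}$, helped by their sign or oscillation, still generate Sobolev flows. We show that none does, in the sense made precise below. We know of no earlier necessary condition of this kind for $d\geq2$. For $d=1$ the derivative of the flow is given by an explicit formula, see for instance \cite{AP}.

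Let $d,d_{1}\geq1$ and let $w_{t}$, $t\in\bR$, be the canonical two-sided $d_{1}$-dimensional Wiener process. Denote by $\theta_{s}$ the shifts of its increments, by $\cF_{s,t}$ the completed $\sigma$-field of the increments on $[s,t]$, and set $\cF_{t}=\cF_{-\infty,t}$. For a matrix $A$ put $|A|^{2}=\tr AA^{*}$. Fix $\delta\in(0,1)$ and $q>2$.

\begin{assumption}\label{ass}
The $d\times d_{1}$ matrix $\sigma$ is in $W^{1}_{q,\loc}$, the eigenvalues of $\sigma\sigma^{*}$ lie in $[\delta,\delta^{-1}]$, and \eqref{morrey} holds with $D\sigma$ and $\delta^{-1}$ in place of $b$ and $\hat b$.
\end{assumption}

No smallness is required here. To avoid any assumption on the drift we do not mention it in the next definition.

\begin{definition}\label{flow}
A {\em flow\/} is a random field $x_{t}(x)=x_{t}(\omega,x)$, $t\geq0$, $x\in\bR^{d}$, with the following properties.

(i) Almost surely it is continuous in $(t,x)$, $x_{0}(x)=x$, and each $x_{t}$ is a homeomorphism of $\bR^{d}$.

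(ii) $x_{t}(x)$ is $\cF_{0,t}$-measurable, and for each $s\geq0$ almost surely $x_{s+t}(\omega,x)=x_{t}(\theta_{s}\omega,x_{s}(\omega,x))$ for all $t,x$.

(iii) For almost every $x$ the process $z_{t}=x_{t}(x)-x-\int_{0}^{t}\sigma(x_{s}(x))\,dw_{s}$ has zero quadratic variation, that is, for each $T$
\begin{equation}\label{qv}
h^{-1}\int_{0}^{T}|z_{s+h}-z_{s}|^{2}\,ds\to0\quad\text{in probability as }h\downarrow0.
\end{equation}
\end{definition}

Property (iii) holds if $z$ has bounded variation, hence for solutions of \eqref{sde} with any Borel $b$. It is also the usual requirement when $b$ is a distribution.

Set $J_{t}=Dx_{t}$. For $\rho\leq1$ let $K_{\rho}=K_{\rho}(p)$ be the least $K\in[1,\infty]$ such that
\begin{gather}
\fint_{B}E\esssup_{t\leq\rho^{2}}\big(|J_{t}|+|J_{t}^{-1}|\big)^{p}\,dx\leq K^{p},\quad B\in\bB_{\rho},\label{jac}\\
E|x_{t}(x)-x|^{p}\leq K^{p}t^{p/2},\quad x\in\bR^{d},\quad t\leq\rho^{2}.\label{disp}
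\end{gather}
We speak of a {\em $W^{1}_{p}$-flow\/} if $x_{t}$ and $x_{t}^{-1}$ are in $W^{1}_{p,\loc}$ for almost all $(\omega,t)$ and $K_{1}(p)<\infty$. Our main result is the following.

\begin{theorem}\label{main}
There are $p_{0},m,N$, depending only on $d,d_{1},\delta,q$, with the following property. For every $W^{1}_{p}$-flow with $p\geq p_{0}$ there is a unique $b\in L_{2,\loc}$ such that, for almost every $x$, $x_{t}(x)$ satisfies \eqref{sde} and $\int_{0}^{t}|b(x_{s}(x))|^{2}\,ds<\infty$ (a.s.) for all $t$. Moreover,
\begin{equation}\label{est}
\Big(\fint_{B}|b|^{2}\,dx\Big)^{1/2}\leq NK_{\rho}^{m}\rho^{-1},\quad B\in\bB_{\rho},\quad\rho\leq1.
\end{equation}
\end{theorem}

Its proof occupies Sections \ref{aux}--\ref{proof}. Since $K_{\rho}(p)\leq\rho^{-d/p}K_{1}(p)$, it has the following consequences.

\begin{corollary}
(i) If $\sup_{\rho\leq1}K_{\rho}(p_{0})<\infty$, then $b$ satisfies \eqref{morrey} with exponent $2$.

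(ii) If we have a $W^{1}_{p}$-flow for every $p$, then for every $\varepsilon>0$ we have $\int_{B}|b|^{2}\,dx\leq N_{\varepsilon}\rho^{d-2-\varepsilon}$ for all $B\in\bB_{\rho}$, $\rho\leq1$.
\end{corollary}

\begin{remark}
Condition \eqref{disp} involves only the law of one trajectory and follows from a Gaussian upper bound for the transition density. Such bounds are known for measure drifts of Kato class \cite{KS} and for the distributional drifts of \cite{ZZ}. Thus no drift in these classes generates a $W^{1}_{p_{0}}$-flow unless it is a function in $L_{2,\loc}$. Also, by \eqref{est}, if smooth drifts converge as distributions to something outside $L_{2,\loc}$, then the constants $K_{1}(p_{0})$ of their flows tend to infinity.
\end{remark}

The next theorem shows that Krylov's class satisfies our hypotheses at all scales. It is essentially known: the flow and its moments at fixed times are obtained in \cite{LZ}, and we only add the supremum in $t$.

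\begin{theorem}\label{suff}
Let $d_{1}=d\geq q$ and $p\geq2$. There is $\varepsilon=\varepsilon(d,\delta,q,p)>0$ such that, if $|b|+|D\sigma|$ satisfies \eqref{morrey} with $\hat b=\varepsilon$, then \eqref{sde} generates a $W^{1}_{p}$-flow with $\sup_{\rho\leq1}K_{\rho}(p)<\infty$.
\end{theorem}

The proof is given in Section \ref{suffproof}.

\begin{example}
The exponent $2$ in \eqref{est} cannot be raised. Let $d=d_{1}=2$, $\sigma=I$, and $b=(f(x^{2}),0)$ with any $f=F'\in L_{2}(\bR)$. The flow is explicit, and $J_{t}-I$ has one nonzero entry, equal by It\^o's formula to
$$
2F(x^{2}+w^{2}_{t})-2F(x^{2})-2\int_{0}^{t}f(x^{2}+w^{2}_{s})\,dw^{2}_{s}.
$$
The integral $\int_{0}^{1}f^{2}(x^{2}+w^{2}_{s})\,ds$ is at most $\|f\|^{2}_{L_{2}}$ times the maximal local time of $w^{2}$. Hence $\sup_{\rho}K_{\rho}(p)<\infty$ for all $p$, while $b$ need not be in any $L_{2+\varepsilon,\loc}$.
\end{example}

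\begin{example}
In Assumption \ref{ass} one cannot take $q<2$. Let $d=1$, $h'(0)=1$, and $h''=|x|^{-1/2}I_{|x|<1}/4$. The flow $h(h^{-1}(x)+w_{t})$ is uniformly bi-Lipschitz and satisfies \eqref{disp}, but its drift $h''(h^{-1})/2$ is not in $L_{2,\loc}$. Time homogeneity is also needed, as $b(t)=t^{-1/2}$ shows. For equations without drift the square integrability of $D\sigma$ is itself necessary, see Remark \ref{driftless}.
\end{example}

We do not claim that \eqref{morrey} with exponent $2$ is sufficient. Nor do we know whether \eqref{disp}, or the supremum inside \eqref{jac}, can be dispensed with in Theorem \ref{main}.

The constant $K$ may be large, so perturbation arguments are not available. We average the Euclidean metric along the flow, as in the construction of Lyapunov norms. This gives a metric $G$ which the flow preserves up to a martingale, and nondegeneracy of the noise makes $G$ Sobolev. The Piola identity turns approximate preservation of $G$ into a linear elliptic system for the mean displacement. This use of the identity is borrowed from the rigidity theory of Reshetnyak and of \cite{FJM}. The resulting estimates are square summable over dyadic times, and this yields $b\in L_{2,\loc}$.

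\section{Auxiliary results}\label{aux}

Until the end of Section \ref{proof} we fix a $W^{1}_{p}$-flow and put $K=K_{1}(p)$. By $C$ we denote constants depending only on $d,d_{1},\delta,q$ and the exponents involved. An inequality containing $N$ means that, for some $m$ depending on the same data, it holds with $N=CK^{m}$ whenever $p\geq m$. Only finitely many such inequalities enter the proof of Theorem \ref{main}, and they determine $p_{0}$.

Set $\psi_{t}(x)=x_{t}(x)-x$, $\pi(x)=(1+|x|^{2})^{-d}$, $d\pi=\pi\,dx$. For a random field $\Xi$ let
$$
\|\Xi\|_{\nu}^{\nu}=\sup_{y}E\int|\Xi(x)|^{\nu}\pi(x-y)\,dx .
$$
Let $M$ be the centered maximal operator with radii at most $2$. We will use the standard inequality, valid at Lebesgue points,
\begin{equation}\label{haj}
|f(x)-f(y)|\leq C|x-y|\big(M|Df|(x)+M|Df|(y)\big),\quad|x-y|\leq1.
\end{equation}

\begin{lemma}\label{Lambda}
There is a random field $\Lambda\geq1$ with $\|\Lambda\|_{\nu}\leq N$ for each $\nu$, such that almost surely, for all $t\leq1$ and $x,y$,
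\begin{equation}\label{bilip}
|\psi_{t}(x)|\leq\Lambda(x),\qquad
\Big(\frac{|x_{t}(x)-x_{t}(y)|}{|x-y|}\Big)^{\pm1}\leq\Lambda(x)\Lambda(y).
\end{equation}
Moreover, each $x_{t}$, $t\leq1$, is Sobolev, with $|J_{t}^{\pm1}|\leq\Lambda$ and $\det J_{t}>0$ (a.e.).
\end{lemma}

\begin{proof}
Let $\lambda$ be the essential supremum in \eqref{jac} with $\rho=1$. Put $\Lambda_{1}=CM\lambda^{3d}$ and $\Lambda_{2}=\sup_{t\leq1}|\psi_{t}|$. Their moments are controlled by the maximal theorem, and by \eqref{disp} and Kolmogorov's criterion, respectively.

For almost every $t\leq1$ the map $\phi=x_{t}$ has the following properties. If $\rho=|x-y|\leq1$, Morrey's inequality gives $|\phi(x)-\phi(y)|\leq\Lambda_{1}(x)\rho$. Let $\ell$ be the distance from $\phi(x)$ to $\phi(\partial B_{\rho}(x))$. Then $B_{\ell}(\phi(x))\subset\phi(B_{\rho}(x))$. Morrey's inequality for $\phi^{-1}$ and a change of variables give
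$$
\rho\leq C\ell^{1/2}\Big(\int_{B_{\rho}(x)}\lambda^{3d}\,dy\Big)^{1/(2d)},
$$
so that $\ell\geq\rho/\Lambda_{1}(x)$. Hence $|\phi(x)-\phi(y)|\geq(|x-y|\wedge1)/\Lambda_{1}(x)$ for all $y$.

By continuity both estimates hold for all $t\leq1$. For $|x-y|>1$ we combine the second one with $|\psi_{t}|\leq\Lambda_{2}$. We get \eqref{bilip} and the bounds on $J_{t}^{\pm1}$ with $\Lambda=C(\Lambda_{1}+\Lambda_{2})^{2}$. Finally, $\det J_{t}>0$ because $x_{t}$ is isotopic to the identity.
\end{proof}

For $t\geq0$ set $\Theta_{t}(\omega,x)=(\theta_{t}\omega,x_{t}(\omega,x))$ and $\Theta_{-t}=\Theta_{t}^{-1}$. By the change of variables formula, for $t\in[0,1]$,
\begin{equation}\label{cv}
\int f\,d\pi=\int\varrho_{t}f(x_{t})\,d\pi,\quad
\varrho_{t}:=\frac{\pi(x_{t})}{\pi(x)}\det J_{t},\quad\varrho_{t}^{\pm1}\leq C\Lambda^{3d}.
\end{equation}
The same holds for translates of $\pi$, so H\"older's inequality gives
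\begin{equation}\label{shift}
\|\Xi\circ\Theta_{t}\|_{\nu}\leq N\|\Xi\|_{2\nu},\quad|t|\leq1 .
\end{equation}

Let $\bD$ be the set of dyadic rationals and
$$
\Xi^{\#}=\sup\{|\Xi|\circ\Theta_{t}:t\in\bD,\ |t|\leq1\}.
$$
We call $\Xi$ {\em moderate\/} if $\|\Xi^{\#}\|_{\nu}\leq N$ for each $\nu$. A {\em weight\/} is a nonrandom moderate function $W\geq1$. Like constants, the weights denoted by $W$ may change from line to line. They never depend on a time parameter.

\begin{lemma}\label{mod}
(i) The field $\Lambda$ is moderate. Sums and products of moderate fields are moderate. If $\Xi$ is moderate, so are $\Xi^{\#}$, $M\Xi$, and $E\Xi$.

(ii) For a moderate $\Xi\geq0$ there is a weight $W$ such that for all $t\in\bD\cap(0,1]$ and nonrandom $f\geq0$
\begin{equation}\label{transfer}
\int E\big[\Xi\,(1+|\psi_{t}|^{2}/t)f(x_{t})\big]\,d\pi\leq\int Wf\,d\pi.
\end{equation}

(iii) Let $\chi\in C^{\infty}_{0}(B_{1})$ have zero integral and $\chi_{r}=r^{-d}\chi(\cdot/r)$. For each weight $W$ there is a weight $W'$ such that for all $f$
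\begin{equation}\label{LP}
\int W\Big((Mf)^{2}+\sum_{k\geq0}|f*\chi_{2^{-k/2}}|^{2}\Big)\,d\pi\leq\int W'f^{2}\,d\pi .
\end{equation}
\end{lemma}

\begin{proof}
(i) By \eqref{shift}, in the definition of a moderate field the interval $[-1,1]$ can be replaced by $[0,1]$, $[-1,0]$, or $[-2,2]$. This takes care of $\Xi^{\#}$. Sums and products are handled by H\"older's inequality. Let $\Xi\geq0$ and $s\in\bD\cap[0,1]$.

By \eqref{bilip},
\begin{equation}\label{ind}
I_{|x_{s}(x)-x_{s}(y)|\leq R}\leq\Big(\frac{2\Lambda(x)\Lambda(y)}{1+|x-y|/R}\Big)^{k}\quad\text{for all }k,R>0.
\end{equation}
Change variables in the average over $B_{R}(x_{s}(x))$ and take $k=d+1$. With $f=\Xi^{\#}\Lambda^{2d+1}$ we find
$$
(M\Xi)\circ\Theta_{s}\leq C\Lambda^{d+1}\Big(Mf+\int(1+|x-y|)^{-d-1}f(y)\,dy\Big).
$$
Hence $M\Xi$ is moderate. The flow property gives $\lambda\circ\Theta_{s}+\Lambda_{2}\circ\Theta_{s}\leq C\Lambda^{2}(\Lambda\circ\Theta_{1})$. So $\lambda$ and $\Lambda_{2}$ are moderate, and then so is $\Lambda$.

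Put $\Xi_{1}=E(\Xi\mid\cF_{0})$. Since $x_{s}(x)$ is $\cF_{s}$-measurable,
$$
\Xi_{1}\circ\Theta_{s}=E(\Xi\circ\Theta_{s}\mid\cF_{s})\leq E(\Xi^{\#}\mid\cF_{s}).
$$
By Doob's inequality $\Xi_{1}$ is moderate. The same argument with $s\in[-1,0]$ and the $\sigma$-fields $\cF_{s,\infty}$ applies to $E(\Xi_{1}\mid\cF_{0,\infty})=E\Xi$.

(ii) If $y=x_{t}(x)$, then \eqref{bilip} gives $|\psi_{t}(x)|\leq\Lambda(x)\Lambda(y)|\psi_{t}(y)|$. Therefore, by \eqref{cv}, the left side of \eqref{transfer} is at most
$$
\int f(y)E\big[\Xi_{2}(x_{t}^{-1}(y))\Lambda^{2}(y)(1+|\psi_{t}(y)|^{2}/t)\big]\,d\pi(y),\quad\Xi_{2}=C\Xi\Lambda^{3d+2}.
$$
The first factor under the expectation has the law of $\Xi_{2}\circ\Theta_{-t}\leq\Xi_{2}^{\#}$ at $y$. Now use H\"older's inequality, \eqref{disp}, and (i).

(iii) Let $M_{\infty}$ be the maximal operator with arbitrary radii. Since $M_{\infty}W^{2}\leq MW^{2}+N$, the function $A=(M_{\infty}W^{2})^{1/2}\geq W$ is a weight. By the Coifman--Rochberg theorem it is in the Muckenhoupt class $A_{1}$, with a constant depending only on $d$. The maximal operator and the Littlewood--Paley square function are bounded on $L_{2}(A\,dx)$, see \cite{St}. Our operators have bounded range, so a partition of unity allows us to insert $\pi$.
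\end{proof}

\begin{lemma}\label{mart}
Let $\eta_{i}$ be a finite sequence adapted to a filtration $\mathcal G_{i}$, and let
$$
\xi\geq\max_{i}|\eta_{i}|+\sum_{i}\big(E(\eta_{i+1}-\eta_{i}\mid\mathcal G_{i})\big)_{+}.
$$
Then $\sum_{i}|\eta_{i+1}-\eta_{i}|^{2}$ and $\sum_{i}E(|\eta_{i+1}-\eta_{i}|^{2}\mid\mathcal G_{i})$ have $L_{2}(\Omega)$-norms at most $C(E\xi^{4})^{1/2}$.
\end{lemma}

\begin{proof}
Write the Doob decomposition $\eta_{i}=\eta_{0}+m_{i}+A^{+}_{i}-A^{-}_{i}$, where $A^{\pm}$ collect the positive and negative parts of the predictable increments. We have $E(A^{-}_{\infty}-A^{-}_{i}\mid\mathcal G_{i})\leq3E(\xi\mid\mathcal G_{i})$. By Garsia's lemma $E(A^{-}_{\infty})^{4}\leq CE\xi^{4}$, and then $E\max_{i}m_{i}^{4}\leq CE\xi^{4}$. Burkholder's inequality bounds the first sum, and the dual Doob inequality bounds the second.
\end{proof}

\begin{remark}\label{window}
We will apply this to $\eta_{i}=E(\int_{\tau_{i}}^{\tau_{i}+1}f_{v}\,dv\mid\cF_{\tau_{i}})$, where $\tau_{i}\leq2$ are increasing dyadic stopping times and $\tau_{i+1}$ is $\cF_{\tau_{i}}$-measurable. One can then take $\xi=C\sup_{s}E(\sup_{v\leq3}|f_{v}|\mid\cF_{s})$.
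\end{remark}

\section{An almost invariant metric}\label{metric}

Set $P_{t}F(x)=EF(x_{t}(x))$ and $\Delta_{t}F=F(x_{t}(x))-F(x)$. Let $\cH$ be the class of nonrandom $F\in W^{1}_{2,\loc}$ such that $|F|$ is dominated by a weight and
$$
\int W|DF|^{2}\,d\pi\leq N\quad\text{for every weight }W .
$$
This class is closed under sums and products.

\begin{lemma}\label{alpha}
As $h\downarrow0$, $\alpha_{h}:=h^{-1}E|\psi_{h}-\sigma w_{h}|^{2}\to0$ in $L_{1}(\pi)$.
\end{lemma}

\begin{proof}
By \eqref{disp}, $\alpha_{h}\leq N$, and the left side of \eqref{qv} is bounded in $L_{2}(\Omega)$. So \eqref{qv} holds in the mean. By the Markov property, $E\int_{0}^{1}\alpha_{h}(x_{s})\,ds$ is at most
$$
\frac{2}{h}E\int_{0}^{1}\Big(|z_{s+h}-z_{s}|^{2}+\int_{0}^{h}|\sigma(x_{s+v})-\sigma(x_{s})|^{2}\,dv\Big)ds,
$$
which tends to zero for almost every $x$. It remains to use that $\int\alpha_{h}\,d\pi=E\iint_{0}^{1}\varrho_{s}\alpha_{h}(x_{s})\,ds\,d\pi$.
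\end{proof}

Consequently, every sequence $h\downarrow0$ has a subsequence along which $\alpha_{h}\to0$ (a.e.). Let $U(x,y)$ be differentiable almost everywhere. Along this subsequence Fatou's lemma gives, for almost all $(x,y)$,
\begin{equation}\label{fatou}
\liminf h^{-1}\Var U(x_{h}(x),x_{h}(y))\geq|\sigma^{*}(x)D_{x}U+\sigma^{*}(y)D_{y}U|^{2}.
\end{equation}

\begin{lemma}\label{exc}
Let $W_{1}$ be a weight, $|F|\leq W_{1}$, and $P_{h}F\leq F+hW_{1}$ for $h=2^{-k}$, $k\geq0$. Then $F\in\cH$. In particular, every weight is dominated by an element of $\cH$.
\end{lemma}

\begin{proof}
We first establish an inequality of Bismut's type: for $t\leq1$,
\begin{equation}\label{bismut}
\delta t\int W|DP_{t}f|^{2}\,d\pi\leq\int\tilde W\Var f(x_{t})\,d\pi,\quad\tilde W:=WE\Lambda^{2}.
\end{equation}
Let $f$ be bounded and Lipschitz. By Lemma \ref{Lambda}, the functions $U_{s}=P_{t-s}f$ are Sobolev and differentiable almost everywhere. The function $v(s)=E\int\tilde WU_{s}^{2}(x_{s})\,d\pi$ is increasing, $v(t)-v(0)$ is the right side of \eqref{bismut}, and
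$$
v(s)-v(s-h)=E\int\tilde Wv_{h}(x_{s-h})\,d\pi,\quad v_{h}:=\Var U_{s}(x_{h}).
$$
By \eqref{fatou}, for each $k$ the function $\min(v_{h}/h,\delta|DU_{s}|^{2},k)$ tends in measure to $\min(\delta|DU_{s}|^{2},k)$. The functionals $g\mapsto E\int\tilde Wg(x_{s})\,d\pi$ are uniformly bounded on $L_{2}(\pi)$ by \eqref{cv}. They are continuous in $s$ for bounded continuous $g$, hence for all $g$. Therefore, for almost all $s$,
$$
v'(s)\geq\delta E\int\tilde W|DU_{s}|^{2}(x_{s})\,d\pi .
$$
Since $P_{t}f=EU_{s}(x_{s})$, we have $|DP_{t}f|^{2}\leq E\Lambda^{2}\cdot E|DU_{s}|^{2}(x_{s})$, and \eqref{bismut} follows. By approximation in $L_{8}(\pi)$ it extends to $f=F$.

Now put $v_{h}=\Var F(x_{h})$. By \eqref{cv},
$$
h^{-1}\int\tilde Wv_{h}\,d\pi=E\int\sum_{i<1/h}\varrho_{ih}\tilde W(x_{ih})v_{h}(x_{ih})\,d\pi .
$$
Lemma \ref{mart} applies to $\eta_{i}=F(x_{ih})$ with $\xi=2W_{1}^{\#}$ and shows that this is at most $N$. By \eqref{bismut}, $\int W|DP_{h}F|^{2}\,d\pi\leq N$. Since $P_{h}F\to F$ in $L_{1}(\pi)$, we get $F\in\cH$.

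For the last assertion take $F=E\sup_{s\in\bD,s\geq0}(1-s)_{+}W(x_{s})$. Then $F\geq W$ and $P_{h}F\leq F+hEW^{\#\#}$.
\end{proof}

We now introduce the metric
$$
G(x)=E\int_{0}^{1}J_{s}^{*}(x)J_{s}(x)\,ds .
$$
We have $|G|+|G^{-1}|\leq\kappa:=CE\Lambda^{2}$. By the flow property,
\begin{equation}\label{Gs}
G_{s}:=J_{s}^{*}G(x_{s})J_{s}=E\Big(\int_{s}^{s+1}J_{v}^{*}J_{v}\,dv\Bigm|\cF_{s}\Big).
\end{equation}
In particular, $S_{t}:=G_{t}-G$ satisfies $|ES_{t}|\leq tW$ for $t\leq1$.

\begin{lemma}\label{GH}
The entries of $G$ belong to $\cH$.
\end{lemma}

\begin{proof}
Put $\Gamma(x,y)=E\int_{0}^{1}|x_{s}(x)-x_{s}(y)|^{2}\,ds$. This function is in $W^{1}_{3d,\loc}(\bR^{2d})$, so it is differentiable almost everywhere, and $|D_{y}\Gamma|\leq|x-y|W(x)W(y)$.

Let $h=2^{-k}$ and $v_{h}(x,y)=\Var\Gamma(x_{h}(x),x_{h}(y))$. Remark \ref{window} applies to $\Gamma(x_{ih}(x),x_{ih}(y))$. With \eqref{bilip} it gives
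$$
\Big\|\sum_{i<1/h}v_{h}(x_{ih}(x),x_{ih}(y))\Big\|_{L_{2}(\Omega)}\leq|x-y|^{4}W(x)W(y).
$$
For $\varepsilon\leq1$ and a given weight $W_{1}$ consider
$$
I=h^{-1}\iint_{|x-y|\leq\varepsilon}W_{1}(x)v_{h}(x,y)\,dy\,d\pi(x).
$$
Change both variables by means of $x_{ih}$, average over $i<1/h$, take expectations, and use \eqref{ind} with $k=d+5$. We obtain
$$
I\leq\varepsilon^{4}\iint(1+|x-y|/\varepsilon)^{-d-1}W(x)W(y)\,dy\,d\pi(x)\leq N\varepsilon^{d+4}.
$$
By \eqref{fatou},
$$
\iint_{|x-y|\leq\varepsilon}W_{1}(x)|\sigma^{*}(x)D_{x}\Gamma+\sigma^{*}(y)D_{y}\Gamma|^{2}\,dy\,d\pi(x)\leq N\varepsilon^{d+4}.
$$
We may replace $\sigma(y)$ by $\sigma(x)$ here. Indeed, by \eqref{haj} this changes the expression under the square by at most
$$
\varepsilon^{2}W(x)W(y)\big(M|D\sigma|(x)+M|D\sigma|(y)\big),
$$
and H\"older's inequality applies because $q>2$.

Thus $G^{\varepsilon}(x,\xi)=\varepsilon^{-2}\Gamma(x,x+\varepsilon\xi)$ satisfies
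$$
\int_{|\xi|\leq1}\int W_{1}|D_{x}G^{\varepsilon}|^{2}\,d\pi\,d\xi\leq N .
$$
As $\varepsilon\downarrow0$, $G^{\varepsilon}\to\xi^{*}G(x)\xi$ in $L_{1,\loc}$, and the assertion follows by lower semicontinuity.
\end{proof}

\begin{remark}\label{driftless}
Suppose that $z\equiv0$, and assume about $\sigma$ only that it is bounded and Borel. Then $x_{s}(x)-x_{s}(y)$ is a martingale. The same argument with $x-y$ in place of $\Gamma$ gives
$$
\iint_{|x-y|\leq\varepsilon}|\sigma(x)-\sigma(y)|^{2}\,dy\,d\pi(x)\leq N\varepsilon^{d+2}.
$$
Hence $\sigma\in W^{1}_{2,\loc}$, and by scaling \eqref{est} holds for $D\sigma$.
\end{remark}

Set $\bT_{n}=\{2^{-k}:0\leq k\leq n\}$ and
$$
g_{t}=E\big[(1+|J_{t}|)^{2d+4}(1+|\Delta_{t}G|^{2})|S_{t}|^{2}\big].
$$

\begin{lemma}\label{snell}
There are $Z\in\cH$ and a weight $W$ such that $g_{t}\leq Z-P_{t}Z+tW$ for $t=2^{-k}$, $k\geq0$.
\end{lemma}

\begin{proof}
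Consider sequences $0=\tau_{0}<\tau_{1}<\dots$ for which $\tau_{i+1}-\tau_{i}$ is $\bT_{n}$-valued and $\cF_{0,\tau_{i}}$-measurable. We have
$$
S_{t}\circ\Theta_{s}=(J_{s}^{*})^{-1}(G_{s+t}-G_{s})J_{s}^{-1}.
$$
So the Markov property, \eqref{Gs}, and Remark \ref{window} give
\begin{equation}\label{sum}
E\sum_{\tau_{i}<1}g_{\tau_{i+1}-\tau_{i}}(x_{\tau_{i}})\leq E\,\Xi\sum_{\tau_{i}<1}|G_{\tau_{i+1}}-G_{\tau_{i}}|^{2}\leq W_{1},
\end{equation}
where the moderate field $\Xi$ and the weight $W_{1}$ depend neither on $n$ nor on the sequence.

Define $Z_{n}(x)$ as the supremum over all such sequences of
$$
E\sum_{i}(1-\tau_{i})_{+}\,g_{\tau_{i+1}-\tau_{i}}(x_{\tau_{i}}(x)).
$$
This is a dynamic programming problem with finitely many steps and actions. Choose $\tau_{1}=t\in\bT_{n}$, and from time $t$ on use the strategy which is optimal for $Z_{n}(x_{t})$. Since $(1-t-\tau)_{+}\geq(1-\tau)_{+}-tI_{\tau<1}$, estimate \eqref{sum} yields
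$$
Z_{n}\geq g_{t}+P_{t}Z_{n}-tP_{t}W_{1}.
$$
The functions $Z_{n}$ increase to some $Z\leq W_{1}$. It satisfies the required inequality with $W=EW_{1}^{\#}$, and $Z\in\cH$ by Lemma \ref{exc}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $n$. In this section $t$ runs through $\bT_{n}$ and $r=\sqrt t$. For a family $f=(f_{t}(x))$ put
$$
[f]_{\nu}=\Big(\sum_{t\in\bT_{n}}t^{-1}\int|f_{t}|^{\nu}\,d\pi\Big)^{1/\nu}.
$$
No constant or weight below depends on $n$. Note that $[Wt]_{2}+[Wr]_{4}\leq N$. Introduce
$$
u_{t}=E\psi_{t},\quad b_{t}=u_{t}/t,\quad Y=[u_{t}/r]_{4}.
$$
By \eqref{disp}, $|u_{t}|\leq Kr$, so that $Y<\infty$. Take a nonnegative radial $\zeta\in C^{\infty}_{0}(B_{1/2})$ with unit integral and write $F_{r}=F*\zeta_{r}*\zeta_{r}$.

\begin{lemma}\label{besov}
For $F\in\cH$ and every weight $W$,
\begin{gather}
[W(F-F_{r})]_{2}+[WrDF_{r}]_{4}\leq N,\label{moll}\\
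[WE\Delta_{t}F]_{2}+[WE|\Delta_{t}F|^{2}]_{2}\leq N(1+Y).\label{incr}
\end{gather}
\end{lemma}

\begin{proof}
We have $F_{r/\sqrt2}-F_{r}=r\sum_{i}D_{i}F*\chi^{i}_{r}$ with odd $\chi^{i}\in C^{\infty}_{0}(B_{1})$. Expand $F-F_{r}$ in a telescoping series. By \eqref{LP} its $j$th term contributes at most $N2^{-j/2}$ to the first norm in \eqref{moll}. Next, $r|DF_{r}|\leq C\min(rM|DF|,MF)$. Therefore
$$
\sum_{t}t^{-1}|rDF_{r}|^{4}\leq C(MF)^{2}(M|DF|)^{2},
$$
and \eqref{LP} completes the proof of \eqref{moll}.

By \eqref{moll} and \eqref{transfer}, $[WE\Delta_{t}(F-F_{r})]_{2}\leq N$. If $|y-x|\leq1$, then
$$
|D^{2}F_{r}(y)|\leq C(1+|y-x|/r)^{d}M|D^{2}(F*\zeta_{r})|(x).
$$
Also $P(|\psi_{t}|>1)\leq Nt^{4}$. Hence Taylor's formula and \eqref{disp} give
$$
|E\Delta_{t}F_{r}|\leq|rDF_{r}|\,|u_{t}/r|+NtM|D^{2}(F*\zeta_{r})|+tW .
$$
We estimate the first term by \eqref{moll} and H\"older's inequality. For the second we use \eqref{LP} twice, noting that $tD^{2}(F*\zeta_{r})=rDF*(D\zeta)_{r}$. This bounds the first norm in \eqref{incr}. For the other one use $E|\Delta_{t}F|^{2}=E\Delta_{t}(F^{2})-2FE\Delta_{t}F$.
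\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We often drop the index $t$.

{\em Step 1. The error terms}. Put
\begin{gather*}
\beta^{2}=E|D\psi|^{2},\qquad
\gamma^{2}=E\big[(1+|J|)^{2d+4}(|S|^{2}+|\Delta G|^{2})\big],\\
e=t+|E\Delta G|+\gamma^{2}.
\end{gather*}
We claim that for every weight $W$
\begin{equation}\label{err}
[We]_{2}\leq N(1+Y).
\end{equation}
On the event $|S|\leq1$ the equality $J^{*}G(x_{t})J=G+S$ implies $|J|^{2}\leq C\kappa(x)\kappa(x_{t})$. Take $V\in\cH$ with $V\geq\kappa^{d+2}$ and note that $V(x_{t})\Delta G=\Delta(VG)-G\Delta V$. It follows that
$$
\gamma^{2}\leq2g_{t}+W\big(E|\Delta(VG)|^{2}+E|\Delta V|^{2}\big).
$$
Now \eqref{err} follows from Lemmas \ref{GH}, \ref{snell}, and \ref{besov}.

{\em Step 2. Two identities for the means}. Freeze the metric at $x$ and set
$$
\Sigma=J^{*}GJ-G=S-J^{*}(\Delta G)J .
$$
Then $E(1+|J|)^{2d}|\Sigma|^{2}\leq C\gamma^{2}$ and $|E\Sigma|\leq We+C\beta\gamma$. On the other hand,
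$$
E\Sigma=GDu+(GDu)^{*}+E(D\psi)^{*}GD\psi .
$$
By taking traces we get
\begin{equation}\label{beta}
\beta^{2}\leq W(|Du|+e),\quad\text{hence}\quad\beta\gamma\leq W(|Du|^{1/2}\gamma+e).
\end{equation}

Since $\det J>0$,
$$
\det J=\det(I+G^{-1}\Sigma)^{1/2},\qquad
\cof J=(\det J)\,GJ(G+\Sigma)^{-1}.
$$
Expand in $\Sigma$. We obtain a linear map $\ell$, depending only on $G$ and of norm at most $W$, such that
\begin{equation}\label{taylor}
\begin{split}
|\cof J-GJG^{-1}-GJ\ell(\Sigma)|&\leq W(1+|J|)^{d}|\Sigma|^{2},\\
|\det J-1-(1/2)\tr G^{-1}\Sigma|&\leq W(1+|J|)^{d}|\Sigma|^{2},\\
|\det J-1|&\leq W(1+|J|)^{d}|\Sigma|.
\end{split}
\end{equation}
Indeed, for $|\Sigma|\leq1/(2\kappa)$ this is Taylor's formula, and for larger $|\Sigma|$ it is obvious. Write $J\ell(\Sigma)=\ell(\Sigma)+D\psi\,\ell(\Sigma)$, take expectations, and use \eqref{beta}. This gives
\begin{equation}\label{piola}
E\cof J-I=G(Du)G^{-1}+R,\quad|R|\leq\tfrac14\kappa^{-2}|Du|+We.
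\end{equation}
In the same way,
\begin{equation}\label{det}
|E\det J-1|+E|\det J-1|^{2}\leq W(|Du|+e).
\end{equation}

{\em Step 3. An energy estimate}. We claim that for every weight $W_{0}$
\begin{equation}\label{energy}
[W_{0}Du]_{2}\leq N(1+Y).
\end{equation}
By the Piola identity the rows of $\cof J$ are divergence free. Thus \eqref{piola} is a linear system for $u$ in divergence form. It is elliptic, because
$$
\tr(GAG^{-1}A^{*})=|G^{1/2}AG^{-1/2}|^{2}\geq\kappa^{-2}|A|^{2}.
$$
Take $V\in\cH$ with $V\geq\kappa W_{0}$ and test the system with $V_{r}^{2}\pi u$. Since $|D\pi|\leq C\pi$, Young's inequality gives
$$
\int\kappa^{-2}V_{r}^{2}|Du|^{2}\,d\pi\leq\int W^{2}\big(V_{r}^{2}e^{2}+(|DV_{r}|^{2}+V_{r}^{2})|u|^{2}\big)\,d\pi .
$$
Divide by $t$ and sum. Using $V_{r}\leq CMV$, \eqref{err}, and \eqref{moll}, we find
$$
[\kappa^{-1}V_{r}Du]_{2}\leq C[We]_{2}+C[Wr(|DV_{r}|+1)]_{4}\,Y\leq N(1+Y).
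$$
Finally, $W_{0}|Du|\leq\kappa^{-1}V_{r}|Du|+|V-V_{r}|\,|Du|$, and $|Du|$ is dominated by a weight. So \eqref{moll} yields \eqref{energy}.

{\em Step 4. Elimination of $Y$}. Let $\Xi\geq0$ be moderate. On the event $|\psi|\leq1$ we estimate $\Delta_{t}u_{t}$ by \eqref{haj}. Off this event we use $|\Delta_{t}u_{t}|\leq2Kr$. Then \eqref{disp}, \eqref{transfer}, \eqref{LP}, and \eqref{energy} give
\begin{equation}\label{H}
\big[t^{-1}E\,\Xi|\Delta_{t}u_{t}|^{2}\big]_{1}\leq N+[WDu]_{2}^{2}\leq N(1+Y)^{2}.
\end{equation}
Put $H_{t}^{2}=t^{-1}E|\Delta_{t}u_{t}|^{2}$. Since $H_{t}\leq2K$, \eqref{H} implies $[H]_{4}\leq N(1+Y)^{1/2}$.

By the flow property $u_{2t}=u_{t}+P_{t}u_{t}$, that is,
\begin{equation}\label{double}
b_{2t}=b_{t}+(1/2)E\Delta_{t}b_{t}.
\end{equation}
Therefore $|u_{t}|/r\leq Kr+\sum_{s\in\bT_{n},s\geq t}(t/s)^{1/2}H_{s}$, and
$$
t^{-1/4}\|u_{t}/r\|_{L_{4}(\pi)}\leq Nt^{1/4}+\sum_{s\geq t}(t/s)^{1/4}s^{-1/4}\|H_{s}\|_{L_{4}(\pi)}.
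$$
Young's inequality for sequences shows that $Y\leq N+C[H]_{4}\leq N(1+Y)^{1/2}$. As $Y$ is finite, $Y\leq N$. Thus the right sides of \eqref{err}, \eqref{energy}, and \eqref{H} are at most $N$.

{\em Step 5. Summation over scales}. By \eqref{double}, $|b_{t}|^{2}-|b_{2t}|^{2}\leq-b_{t}\cdot E\Delta_{t}b_{t}$. By \eqref{cv},
$$
\int|b_{t}|^{2}\,d\pi=\int E\varrho\,|b_{t}+\Delta_{t}b_{t}|^{2}\,d\pi .
$$
Expanding the square we get
$$
2\int(|b_{t}|^{2}-|b_{2t}|^{2})\,d\pi\leq\int E\big[(\varrho-1)(|b_{t}|^{2}+2b_{t}\cdot\Delta_{t}b_{t})+\varrho|\Delta_{t}b_{t}|^{2}\big]\,d\pi .
$$
By H\"older's inequality, the sum of the right sides over $t\in\bT_{n}$ is at most
\begin{equation}\label{three}
Y^{2}[E\varrho-1]_{2}+2Y\big[E(\varrho-1)^{2}\big]_{2}^{1/2}[H]_{2}+\big[t^{-1}E\varrho|\Delta_{t}u_{t}|^{2}\big]_{1}.
\end{equation}
The last term is at most $N$ by \eqref{H}. Next, $|E\Delta\pi|\leq N(|u|+t)\pi$ and $E|\Delta\pi|^{4}\leq Nt^{2}\pi^{4}$. Together with \eqref{det} this gives
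$$
|E\varrho-1|+E(\varrho-1)^{2}\leq W(|u|+|Du|+e).
$$
Since $[Wu]_{2}\leq[Wr]_{4}Y$, the whole of \eqref{three} is at most $N$. We also have $|b_{1}|\leq K$, and $n$ is arbitrary. Hence
$$
\int|b_{h}|^{2}\,d\pi\leq N\quad\text{for all }h=2^{-n}.
$$

{\em Step 6. Identification of the drift}. Let $b$ be a weak limit point of $b_{h}$ in $L_{2}(\pi)$, and let $T\leq1$. The variables
$$
\mu_{s}=z_{s+h}-z_{s}-hb_{h}(x_{s})=z_{s+h}-z_{s}-E(z_{s+h}-z_{s}\mid\cF_{s})
$$
are orthogonal for values of $s$ at distance at least $h$. Therefore
$$
E\Big|h^{-1}\int_{0}^{T}\mu_{s}\,ds\Big|^{2}\leq2h^{-1}E\int_{0}^{T}|z_{s+h}-z_{s}|^{2}\,ds .
$$
The right side is bounded and tends to zero for almost every $x$. It follows that $\int_{0}^{T}b_{h}(x_{s})\,ds\to z_{T}$ in $L_{2}(P\times\pi)$. By \eqref{cv} the map $f\mapsto\int_{0}^{T}f(x_{s})\,ds$ is bounded from $L_{2}(\pi)$ to $L_{1}(P\times\pi)$, hence weakly continuous. So $z_{T}=\int_{0}^{T}b(x_{s})\,ds$.

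Formula \eqref{cv} also shows that $\int_{0}^{1}|b(x_{s})|^{2}\,ds<\infty$ (a.s.) for almost every $x$, and that $b$ is unique. The flow property extends these facts to all times. Since the origin plays no special role, we have proved \eqref{est} for $\rho=1$.

For $\rho<1$ apply this to $\rho^{-1}x_{\rho^{2}t}(\rho x)$. This flow has diffusion coefficient $\sigma(\rho x)$, which satisfies Assumption \ref{ass}. Its drift is $\rho b(\rho x)$, and its constant $K_{1}$ equals $K_{\rho}$.
\end{proof}

\section{Proof of Theorem \ref{suff}}\label{suffproof}

Here $N$ depends only on $d,\delta,q,p$, and we may assume that $p>d$. The hypothesis is preserved by the rescaling just used. So it suffices to estimate the left side of \eqref{jac} for $\rho=1$ and the left side of \eqref{disp} for $t=1$. By the Chiarenza--Frasca inequality (Lemma 2.3 of \cite{Kr2}),
\begin{equation}\label{form}
\int(|b|^{2}+|D\sigma|^{2})v^{2}\,dx\leq N\varepsilon^{2}\int(|Dv|^{2}+v^{2})\,dx .
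\end{equation}

We use Theorem 1.2 of \cite{LZ} and its proof. For small $\varepsilon$ they provide smooth time independent coefficients, uniformly nondegenerate and satisfying \eqref{form}, whose flows converge locally uniformly in probability to a flow of homeomorphisms solving \eqref{sde}. It is enough to prove the estimates, with an arbitrary exponent $p$, for these smooth flows. Indeed, Lemma \ref{Lambda} then bounds the ratios in \eqref{bilip} by $\Lambda_{n}^{2}(x)+\Lambda_{n}^{2}(y)$. By Mazur's lemma the limit flow satisfies such an inequality with a weak limit of $\Lambda_{n}^{2}$. This inequality makes $x_{t}$ and $x_{t}^{-1}$ Sobolev and gives \eqref{jac}, while \eqref{disp} passes to the limit directly.

So let the coefficients be smooth. Write the generator as $L=L_{0}+c^{i}D_{i}$, where $L_{0}=(1/2)D_{i}((\sigma\sigma^{*})^{ij}D_{j})$, $|c|\leq|b|+N|D\sigma|$, and repeated indices are summed. We use the moment equations, as in \cite{BFGM}. Let $A_{t}$ be a tensor power of $J_{t}$ or of $(J_{t}^{-1})^{*}$. Then
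$$
dA_{t}=C^{j}(x_{t})A_{t}\,dw^{j}_{t}+C^{0}(x_{t})A_{t}\,dt,
$$
where $C^{j}$ is linear in $D\sigma$, and $C^{0}$ is the sum of a linear form in $Db$ and a quadratic form in $D\sigma$. Hence $Q=EA_{t}$ satisfies
$$
\partial_{t}Q=LQ+\sigma^{ij}(D_{i}Q)C^{j}+QC^{0}.
$$
Multiply by $Q\pi$, integrate by parts so as to remove the derivative from $b$, and use \eqref{form}. For small $\varepsilon$ we get
$$
\sup_{t\leq2}\int|Q|^{2}\,d\pi+\int_{0}^{2}\!\!\int|DQ|^{2}\,d\pi\,dt\leq N .
$$
Take an even $k\geq2p$ and put $\ell_{t}=|J_{t}|^{k}+|J_{t}^{-1}|^{k}$ and $h=E\int_{0}^{1}\ell_{s}\,ds$. It follows that $\int E\ell_{t}^{2}\,d\pi\leq N$ for $t\leq2$, and that $\|h\pi^{1/2}\|_{W^{1}_{2}}\leq N$.

Since $J_{t+s}=(J_{s}\circ\Theta_{t})J_{t}$, we have $|J_{t}^{\pm1}|^{k/2}\leq\ell_{t+s}+\ell_{s}\circ\Theta_{t}$. Integrating in $s\in[0,1]$ and conditioning, we find for $t\leq1$
$$
|J_{t}^{\pm1}|^{k/2}\leq E\Big(\int_{0}^{2}\ell_{s}\,ds\Bigm|\cF_{t}\Big)+h(x_{t}).
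$$
The first term is controlled by Doob's inequality.

For the second, let $y_{t}$ be the diffusion generated by $L_{0}$. It is symmetric with respect to Lebesgue measure. The forward-backward martingale decomposition (Section 5.7 of \cite{FOT}) gives
$$
\int E\sup_{t\leq1}f^{2}(y_{t})\,dx\leq N\|f\|^{2}_{W^{1}_{2}}.
$$
By Aronson's estimate, $\sup_{t\leq1}|y_{t}-x|$ has moments bounded uniformly in $x$. The function $v=E\exp(N\int_{0}^{t}|c(y_{s})|^{2}\,ds)$ solves $\partial_{t}v=L_{0}v+N|c|^{2}v$, so it obeys the same energy estimate as $Q$. Consequently, the Girsanov density $\mathcal E$ of $x_{\cdot}$ with respect to $y_{\cdot}$ on $[0,1]$ satisfies $\int_{B_{1}}E\mathcal E^{4}\,dx\leq N$. Taking $f=h\pi^{1/2}$ and using H\"older's inequality, we conclude that
$$
\int_{B_{1}}E\Big(\sup_{t\leq1}h(x_{t})+|x_{1}(x)-x|^{p}\Big)dx\leq N .
$$
The same holds for every unit ball. This proves \eqref{jac}, and the Sobolev embedding theorem then gives \eqref{disp} for $t=1$. \qed

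\end{document}
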